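\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[subsection]

\newcommand{\SCCs}{\mathrm{SCC}^{\mathrm{split}}}
\newcommand{\QFK}{\mathbb{Q}_{\mathrm{FK}}}
\newcommand{\Gs}{\mathcal{G}^{\mathrm{split}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title[A short proof of the Cox--Sakai theorem]{A short proof of the Cox--Sakai characterization of a Strong Chang's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Sakai~\cite{CS} characterized the principle $\SCCs$ in terms of semiproper forcing and in terms of a game. We give a short, self-contained proof of their theorem, which passes directly from semiproperness to winning strategies and uses only countable submodels. The clause about the Skolem hull strategy has to be restricted to sufficiently rich structures: we show, from a measurable cardinal, that the unrestricted clause does not follow from the others.
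\end{abstract}

\maketitle

\section{Introduction}

Strong Chang's Conjecture (SCC), studied by Todorcevic~\cite{Tod}, says that every countable elementary submodel of a large $H_\theta$ can acquire a new ordinal below $\omega_2$ without acquiring a new countable ordinal. Shelah~\cite[Chapter XII]{Sh} related a cofinal form of this principle to a game and to the semiproperness of Namba forcing. Friedman and Krueger~\cite{FK} asked about the semiproperness of another poset, $\QFK$, namely Cohen forcing followed by shooting a club through $[\omega_2]^\omega\setminus V$. Cox~\cite{Cox} showed that its semiproperness implies SCC, and Cox and Sakai~\cite{CS} found the exact form of SCC involved, which they called $\SCCs$. Definitions are in Section~\ref{sec_prelim}; see \cite{Survey} for a survey.

Cox and Sakai also introduced a game. By a \emph{Skolemized structure} we always mean an expansion $\fA$ of $(H_{\omega_3},\in)$, in a countable language, with definable Skolem functions. In round $n<\omega$ of the game $\Gs_\fA$, Player I chooses $F_n:\omega_2\to\omega_1$ and then Player II chooses $\delta_n<\omega_1$. Put $\delta_\omega=\sup_n\delta_n$. The run is a win for II if there are $\alpha,\beta<\omega_2$ and a function $h:\omega_2\times\omega_2\to\omega_1$ in $\Hull^\fA(\{F_n:n<\omega\})$ such that
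\[
F_n(\alpha),\,F_n(\beta)<\delta_\omega\le h(\alpha,\beta)\qquad\text{for all }n<\omega.
\]
The \emph{hull strategy} $\tau_\fA$ tells II to play $\delta_n=\omega_1\cap\Hull^\fA(F_0,\dots,F_n)$.

\begin{theorem}[Cox--Sakai~\cite{CS}, with the last clause corrected]\label{thm_main}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\SCCs$.
\item\label{b} $\QFK$ is semiproper.
\item\label{c} Some semiproper poset forces that $([\omega_2]^\omega)^V$ is nonstationary.
\item\label{d} II has a winning strategy in $\Gs_\fA$ for every Skolemized structure $\fA$.
\item\label{e} $\tau_\fA$ is a winning strategy in $\Gs_\fA$ for every sufficiently rich Skolemized structure $\fA$, that is, for every one that expands some fixed $\fA_0$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in \cite{CS}. Its longest part is \ref{c}$\implies$\ref{a}, which first derives SCC, extends each of stationarily many counterexamples to an uncountable Chang model, shows that these extensions are unique below $\omega_2$, and examines the shortest new initial segment of a generic model. The game clauses then take a second cycle of implications.

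We replace that argument, and also the passage from \ref{a} to the game, by one observation. The ordinals below $\omega_2$ that can be adjoined, one at a time, to a countable model $M$ without adding countable ordinals form a set $A_M\in V$. A poset as in \ref{c} adds a new subset $M[G]\cap\omega_2^V$ of $A_M$. \emph{A new subset cannot be an initial segment}, and any pair $\alpha<\beta$ witnessing this wins the game for II. We need neither Cox's theorem that \ref{c} implies SCC, nor Chang models, nor the lemma that transfers $\SCCs$ from club-many models to all models. The other two nontrivial implications are shortened forms of arguments in \cite{CS}.

Clause \ref{e} appears in \cite{CS} without the words ``sufficiently rich''. Call that statement $(\mathrm e^*)$. Its derivation there applies $\SCCs$ to an arbitrary countable $X\prec\fA$, although $X$ need not be the trace on $H_{\omega_3}$ of an elementary submodel of a large $H_\theta$. This step cannot be repaired:

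\begin{theorem}\label{thm_counter}
If a measurable cardinal is consistent with ZFC, then it is consistent that \ref{a}--\ref{e} hold and $(\mathrm e^*)$ fails.
\end{theorem}

After the preliminaries in Section~\ref{sec_prelim}, we prove Theorem~\ref{thm_main} in Section~\ref{sec_main}. Section~\ref{sec_counter} proves Theorem~\ref{thm_counter}; it serves only to justify the correction and is not used for Theorem~\ref{thm_main}. Section~\ref{sec_remarks} contains a remark and a question.

\section{Preliminaries}\label{sec_prelim}

Throughout, $\theta\ge\omega_3$ is regular and $\Delta$ is a wellorder of $H_\theta$. We write $M\sqsubseteq N$ if $M\subseteq N$ and the two sets contain the same countable ordinals. For countable $M\prec H_\theta$, let $\delta_M=M\cap\omega_1$ and
\[
A_M=\{\alpha<\omega_2 : F(\alpha)<\delta_M\text{ for every }F:\omega_2\to\omega_1\text{ in }M\}.
\]

\begin{definition}[\cite{CS}]
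A countable $M\prec(H_\theta,\in,\Delta)$ \textbf{splits} if it has $\sqsubseteq$-extensions $M_0,M_1\prec(H_\theta,\in,\Delta)$ such that neither of $M_0\cap\omega_2$ and $M_1\cap\omega_2$ includes the other. $\SCCs$ says that for all sufficiently large $\theta$ and all $\Delta$, every such $M$ splits.
\end{definition}

By L\"owenheim--Skolem, $M_0$ and $M_1$ can be taken to be countable. The next two facts are standard.

\begin{fact}\label{fact_hull}
Let $M\prec(H_\theta,\in,\Delta)$ be countable, let $\alpha<\eta$ be ordinals with $\eta\in M$, and put
\[
M(\alpha)=\{f(\alpha): f\in M\text{ is a function on }\eta\}.
\]
Then $M\cup\{\alpha\}\subseteq M(\alpha)\prec(H_\theta,\in,\Delta)$. If $\eta=\omega_2$ and $\alpha\in A_M$, then $M\sqsubseteq M(\alpha)$.
\end{fact}

\begin{proof}
The constant functions and the identity give the inclusion. If $t$ is a definable Skolem function and $f_1,\dots,f_k\in M$ are functions on $\eta$, then $\xi\mapsto t(f_1(\xi),\dots,f_k(\xi))$ is in $M$. This gives elementarity. Finally, if $f(\alpha)<\omega_1$, we may replace by $0$ the values of $f$ outside $\omega_1$, so $\alpha\in A_M$ implies $f(\alpha)<\delta_M$.
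\end{proof}

Call $e:\omega_2\times\omega_2\to\omega_1$ an \emph{Ulam function} if $e(\cdot,\beta)$ is injective on $\beta$ for each $\beta<\omega_2$, as in the construction of an Ulam matrix. Such functions exist, so every elementary submodel of $H_\theta$ contains one. If $K$ is an elementary submodel of $H_\theta$, or of a generic extension $H_\theta[G]$, then
\begin{equation}\label{eq_ulam}
\alpha<\beta\ \text{ and }\ e,\,\beta,\,e(\alpha,\beta)\in K\quad\implies\quad\alpha\in K,
\end{equation}
because $\alpha$ is definable from these three parameters.

\begin{fact}\label{fact_end}
If $M\sqsubseteq N$ are elementary in $H_\theta$, then $M\cap\omega_2$ is an initial segment of $N\cap\omega_2$.
\end{fact}

\begin{proof}
Take an Ulam function $e\in M$. If $\beta\in M\cap\omega_2$ and $\alpha\in N\cap\beta$, then $e(\alpha,\beta)\in N\cap\omega_1\subseteq M$, so $\alpha\in M$ by \eqref{eq_ulam}.
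\end{proof}

A \emph{semimaster condition} for $M$ is a condition that forces $M\sqsubseteq M[\dot G]$. As usual, $\mathbb P$ is \emph{semiproper} if for all sufficiently large $\theta$ and all countable $M\prec(H_\theta,\in,\Delta)$ with $\mathbb P\in M$, each condition in $M$ extends to a semimaster condition for $M$.\footnote{On the words ``sufficiently large'' here, see Section~\ref{sec_remarks}.} Semiproper posets preserve $\omega_1$. Recall also that if $\mathbb P\in M\prec H_\theta$ and $G$ is generic, then $M[G]\prec H_\theta[G]$. Moreover, $M[G]$ has the same ordinals as $M$ if $G$ contains an $M$-generic condition, which is automatic when $\mathbb P$ is c.c.c.

The Friedman--Krueger poset is $\QFK=2^{<\omega}*\dot{\mathbb C}$. Here, if $c$ is the Cohen real, $\mathbb C$ consists of the continuous $\subseteq$-increasing sequences in $V[c]$, of countable successor length, with entries in $[\omega_2]^\omega\setminus V$. It is ordered by end-extension.

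For any $\xi<\omega_2$ and $\rho<\omega_1$, the conditions of length greater than $\rho$ whose last entry contains $\xi$ are dense in $\mathbb C$. Indeed, given a condition with last entry $x$, choose $\gamma<\omega_2$ with $x\cup\{\xi\}\subseteq\gamma$ and append the sets
\[
x\cup\{\xi\}\cup\{\gamma+n:c(n)=1\}\cup[\gamma+\omega,\gamma+\omega+i)\qquad(i\le\rho).
\]
Each of them codes $c$, so none is in $V$.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

We show that \ref{a}$\implies$\ref{b}$\implies$\ref{c}, that \ref{c} implies both game clauses, and that either game clause implies \ref{a}.

\subsection{\ref{a} $\implies$ \ref{b}}

We use the tree of models from \cite{CS}, with a density argument in place of the decoding of the Cohen real. The final construction of a condition is standard, and also appears in \cite{Cox}.

Let $\theta$ be large, let $M\prec(H_\theta,\in,\Delta)$ be countable with $\QFK\in M$, and let $(s,\dot f)\in M\cap\QFK$. Starting from $M_\emptyset=M$, choose countable models $M_t$ for $t\in2^{<\omega}$ so that $M_{t^\frown0}$ and $M_{t^\frown1}$ witness that $M_t$ splits. Let $c\supseteq s$ be a Cohen real, and in $V[c]$ put
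\[
N=\bigcup_{n<\omega}M_{c\restriction n}[c],\qquad z=N\cap\omega_2.
\]
As the union of an elementary chain, $N$ is elementary in $H_\theta[c]$. By the c.c.c., $M_t[c]$ and $M_t$ have the same ordinals. So $M\sqsubseteq N$, and by Fact~\ref{fact_end} each $M_{c\restriction n}\cap\omega_2$ is an initial segment of $z$. For any $x\subseteq\omega_2$ in $V$, the set
\[
\{t : M_t\cap\omega_2\text{ is not an initial segment of }x\}
\]
contains an immediate successor of every node. It is therefore dense, and so $z\ne x$. Thus $z\notin V$.

Choose a descending sequence $\dot f^c=f_0\ge f_1\ge\cdots$ in $\mathbb C\cap N$ that meets every dense set in $N$. The entries of the $f_n$ are countable elements of $N$, hence proper subsets of $z$, and by density their union is $z$. Since $z\notin V$, appending $z$ to $\bigcup_nf_n$ gives a condition $f^*\in\mathbb C$. This condition is $N$-generic, so it forces
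\[
M[c][\dot g]\cap\omega_1\subseteq N[\dot g]\cap\omega_1=\delta_M,
\]
where $\dot g$ names the $\mathbb C$-generic filter. As $c\supseteq s$ was arbitrary, $s$ forces that such an $f^*\le\dot f$ exists. If $\dot f^*$ names one, then $(s,\dot f^*)$ is a semimaster condition for $M$ below $(s,\dot f)$.

\subsection{\ref{b} $\implies$ \ref{c}}

By density, $\QFK$ adds a continuous increasing $\omega_1$-chain of countable sets outside $V$ with union $\omega_2^V$. Since $\omega_1$ is preserved, this chain is a club in $[\omega_2^V]^\omega$.

\subsection{\ref{c} $\implies$ \ref{d} and \ref{e}}

Let $\mathbb P$ be semiproper, and let $\dot D$ name a club in $[\omega_2^V]^\omega$ that is disjoint from $V$. Fix a large $\theta$ and a wellorder $\Delta$. Let $\fA_0$ be a Skolemized structure such that every countable $X\prec\fA_0$ equals $M\cap H_{\omega_3}$ for some countable $M\prec(H_\theta,\in,\Delta)$ with $\mathbb P,\dot D\in M$.\footnote{Put into $\fA_0$ the restrictions to $H_{\omega_3}$ of the countably many functions definable in $(H_\theta,\in,\Delta)$ from $\mathbb P$ and $\dot D$, replacing values outside $H_{\omega_3}$ by $0$. Then let $M$ be the hull of $X\cup\{\mathbb P,\dot D\}$.}

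\begin{claim}\label{clm_key}
If $\fA$ and $\fB$ are Skolemized structures and $\fB$ expands both $\fA$ and $\fA_0$, then $\tau_\fB$ is a winning strategy in $\Gs_\fA$.
\end{claim}

Every $\fA$ has such an expansion $\fB$, so the claim gives \ref{d}. The case $\fB=\fA$ is \ref{e}.

\begin{proof}[Proof of Claim \ref{clm_key}]
Consider a run in which II follows $\tau_\fB$, and write
\[
\Hull^\fB(\{F_n:n<\omega\})=M\cap H_{\omega_3}
\]
with $M$ as above. Then $\delta_\omega=\delta_M$. Pick an Ulam function $e$ in $\Hull^\fA(\{F_n:n<\omega\})$, and note that $e\in M$.

Let $G$ be $\mathbb P$-generic with $M\sqsubseteq M[G]$, and let $z=M[G]\cap\omega_2^V$. If $\beta\in z$ and $F:\omega_2^V\to\omega_1$ is in $M$, then $F(\beta)\in M[G]\cap\omega_1=\delta_M$. So $z\subseteq A_M$. The club $\dot D^G$ belongs to $M[G]$, so $z\in\dot D^G$ and hence $z\notin V$. But every initial segment of $A_M$, including $A_M$ itself, is in $V$. So there are
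\[
\alpha<\beta\ \text{ in }A_M\quad\text{with}\quad\alpha\notin z,\ \ \beta\in z.
\]
By \eqref{eq_ulam}, $e(\alpha,\beta)\notin M[G]$. Therefore
\[
F_n(\alpha),\,F_n(\beta)<\delta_M\le e(\alpha,\beta)\qquad\text{for all }n<\omega.
\]
These inequalities involve only objects of $V$, and they say that II has won.
\end{proof}

\subsection{\ref{d} or \ref{e} $\implies$ \ref{a}}\label{sec_back}

We assume only that II has a winning strategy $\sigma$ in $\Gs_\fA$ for \emph{some} $\fA$, and show that every countable $M\prec(H_\theta,\in,\Delta)$ splits whenever $\theta>2^{\omega_2}=|H_{\omega_3}|$. The run of the game is the one used in \cite{CS}, but we apply it directly to $M$.

By elementarity we may take $\fA,\sigma\in M$. Let I enumerate the functions from $\omega_2$ to $\omega_1$ that lie in $M$, let II follow $\sigma$, and let $\alpha,\beta,h$ witness that II wins. Every finite position is in $M$, so $\delta_\omega\le\delta_M$. Equality holds because I plays every constant function with value below $\delta_M$. Hence $\alpha,\beta\in A_M$, and by Fact~\ref{fact_hull} both $M(\alpha)$ and $M(\beta)$ are elementary $\sqsubseteq$-extensions of $M$.

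Since $M\cap H_{\omega_3}\prec\fA$, we have $h\in M$. As $h(\alpha,\beta)\ge\delta_M$, neither extension contains both $\alpha$ and $\beta$. So $M$ splits, and Theorem~\ref{thm_main} is proved. \qed

\section{Proof of Theorem \ref{thm_counter}}\label{sec_counter}

Assume $V=L[U]$, where $U$ is a normal measure on $\kappa$. The Levy collapse $\Col(\omega_1,{<}\kappa)$ forces that some normal ideal on $\omega_2$ has a proper quotient \cite{JMMP}, and the existence of such an ideal implies that $\QFK$ is semiproper \cite{Cox}. So the collapse forces \ref{a}--\ref{e}. We show that it does not force $(\mathrm e^*)$. The point is that $(\mathrm e^*)$ would reflect to a smaller cardinal, where a comparison argument rules it out.

Let $\theta=\kappa^{++}$. We use the following results of Kunen and Silver; see \cite{Kunen} and \cite[\S\S19--20]{Kan}.
\begin{itemize}
\item GCH holds and $H_\theta=L_\theta[U]$. In particular, $\mathcal H=(H_\theta,\in,U)$ has a definable wellorder.
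\item The transitive collapse of a countable $N\prec\mathcal H$ is iterable by its measure. Its $\omega_1$-th iterate has the form $Q_a=(L_a[\mathcal F],\in,\mathcal F\cap L_a[\mathcal F])$, where $\mathcal F$ is the club filter on $\omega_1$. The iteration map is elementary and fixes the ordinals below the measurable cardinal of the collapse, and $Q_a$ has the same reals as $N$.
\end{itemize}

\subsection{A model that cannot be extended}

Let $M\prec\mathcal H$ consist of the elements that are definable in $\mathcal H$ without parameters.

\begin{claim}\label{clm_rigid}
If $\lambda\in M\cap\kappa$, and $N\prec\mathcal H$ is countable with $M\sqsubseteq N$, then $N\cap\lambda=M\cap\lambda$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm_rigid}]
Collapsing and then iterating gives elementary maps $i:M\to Q_a$ and $k:N\to Q_b$. Let $T\subseteq\omega$ code the theory of $\mathcal H$, which is also the theory of $Q_a$ and of $Q_b$. By the undefinability of truth, $T\notin M$. By CH and $M\sqsubseteq N$, the models $M$ and $N$ have the same reals. So $T$ is in neither $Q_a$ nor $Q_b$. If $a\ne b$, then one of these two structures is an element of the other, and the larger one can compute $T$. Hence $a=b$.

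Every element of $M$ is definable, so $k\restriction M=i$. Since $\lambda<\kappa$,
\[
k[N\cap\lambda]=k(\lambda)=i(\lambda)=i[M\cap\lambda]=k[M\cap\lambda].
\]
The claim follows because $k$ is injective.
\end{proof}

\subsection{Reflecting $(\mathrm e^*)$}

Let $\varphi(\lambda)$ say that $\lambda$ is inaccessible and $\Col(\omega_1,{<}\lambda)$ forces $(\mathrm e^*)$. Suppose that $\varphi(\kappa)$ holds, and let $j:V\to W$ be the ultrapower by $U$.

If $G$ is $\Col(\omega_1,{<}\kappa)$-generic over $V$, then $W[G]$ and $V[G]$ have the same $H_{\omega_3}$, namely $H_{\kappa^+}[G]$. Each Skolemized structure in $W[G]$, and each run of its hull strategy, is also one in $V[G]$, and the two models agree about who wins the run. So $(\mathrm e^*)$ holds in $W[G]$. As $G$ can be chosen to contain any given condition, $W\models\varphi(\kappa)$. Since $\kappa<j(\kappa)$, elementarity shows that in $V$ the least $\lambda$ satisfying $\varphi$ is below $\kappa$. This $\lambda$ is definable in $V_\kappa$, so $\lambda\in M$.

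Now let $g$ be generic for the $\sigma$-closed poset $\Col(\omega_1,{<}\lambda)$ and contain an $M$-generic condition. Then $M[g]$ has the same ordinals as $M$, and it is elementary in $H_\theta[g]$ equipped with a wellorder definable from $U$ and $g$. In $V[g]$ we have $\omega_2=\lambda$ and $\theta>2^{\omega_2}$, and $(\mathrm e^*)$ holds. By Section~\ref{sec_back}, $M[g]$ splits. In particular, some elementary $\sqsubseteq$-extension $M'$ of $M[g]$ contains an ordinal $\alpha\in\lambda\setminus M$.

Form $M(\alpha)\prec\mathcal H$ in $V$, using Fact~\ref{fact_hull} with $\eta=\lambda$. Then $M(\alpha)\subseteq M'$, so $M\sqsubseteq M(\alpha)$. This contradicts Claim~\ref{clm_rigid}. \qed

\section{Concluding Remarks}\label{sec_remarks}

We have used the usual definition of semiproperness, with $\theta$ sufficiently large, as in \cite{Sh} and \cite{Cox}. The wording in \cite{CS} allows every $\theta$ with $\mathbb P\in H_\theta$, but it has to be understood in the usual way. Indeed, CH holds in the model of Theorem~\ref{thm_counter}, so there $\QFK$, presented with nice names, is a definable element of $H_{\omega_3}$. If every countable elementary submodel of $H_{\omega_3}$ had a semimaster condition, we could run the proof of Claim~\ref{clm_key} with $M=\Hull^\fA(\{F_n:n<\omega\})$ and with $\dot D$ naming the generic club. This would give $(\mathrm e^*)$, which fails in that model.

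Theorem~\ref{thm_counter} does not settle whether the unrestricted clause can hold at all.

\begin{question}
Is $(\mathrm e^*)$ consistent relative to large cardinals? Does it follow from Martin's Maximum?
\end{question}

\end{document}
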